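\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper,margin=3truecm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\FS}{F^{\mathcal S}}
\newcommand{\FA}{F^{\mathcal A}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{The cost of Fermi statistics for strictly correlated electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the order at which Fermi statistics enters the Levy--Lieb functional in the semiclassical limit. For every $N\ge3$, this disproves the conjecture of Gori-Giorgi, Vignale and Seidl that the effect is exponentially small.
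\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$ electrons occupy the positions $X=(x_1,\dots,x_N)\in\R^{3N}$. The internal energy of a normalized wave-function $\Psi\in H^1$ is
\[
E_\hbar(\Psi)=\int \hbar^2|\nabla\Psi|^2+V|\Psi|^2\,dX,\qquad V(X)=\sum_{i<j}\frac1{|x_i-x_j|}.
\]
An electronic wave-function takes values in the spin space $\HH=(\C^2)^{\otimes N}$ and is \emph{equivariant}:
\[
\Psi(\sigma X)=\tau(\sigma)\Psi(X)\qquad\text{for all }\sigma\in\Sym_N,
\]
where $\tau(\sigma)$ permutes the tensor factors and multiplies by $\operatorname{sign}(\sigma)$. We call $\mathcal A$ the class of these wave-functions, and $\mathcal S$ the class of the scalar symmetric ones, which describe bosons. In both cases the density $\rho[\Psi]$ is the one-body marginal of $|\Psi|^2$, and it ranges over
\[
\mathcal R=\Big\{\rho\ge0:\ \sqrt\rho\in H^1(\R^3),\ \int\rho=1\Big\}.
\]
The Levy--Lieb functionals \cite{Lieb} and their difference are
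\[
\FA_\hbar(\rho)=\inf_{\Psi\in\mathcal A,\ \rho[\Psi]=\rho}E_\hbar(\Psi),\qquad
\FS_\hbar(\rho)=\inf_{\Psi\in\mathcal S,\ \rho[\Psi]=\rho}E_\hbar(\Psi),\qquad
\Delta_\hbar=\FA_\hbar-\FS_\hbar .
\]
Replacing $\Psi$ by $|\Psi|$ shows that $\Delta_\hbar\ge0$. For $N=2$ the singlet gives $\Delta_\hbar=0$.

The limit $\hbar\to0$ is the strong-interaction limit of density functional theory, with coupling constant $\lambda=1/(2\hbar^2)$. The following facts are known.
\begin{itemize}
\item Both functionals converge to the minimum of $\int V d\gamma$ over the probabilities $\gamma$ with all marginals equal to $\rho$ \cite{CFK1,BDP1,CFK2}. Hence $\Delta_\hbar=o(1)$. If mixed states are allowed, there is an error bound of order $\hbar$ \cite{Lewin}.
\item A formula for the term of order $\hbar$ was proposed in \cite{GVS}. In \cite{CDS} it is proved as a lower bound for $C^2$ potentials, and as an upper bound for two particles on the line.
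\item For bosonic minimizers, the probability that two particles are close is exponentially small \cite{DGN}.
\end{itemize}

Since the electrons stay apart, Gori-Giorgi, Vignale and Seidl \cite[Section VI]{GVS} predicted that the effect of statistics on the energy is exponentially small, like the overlap of two distant Gaussians. The conjecture is restated in \cite[Section V]{Grossi} with the rate $e^{-\sqrt\lambda}$, and is supported there by computations for two electrons on the line. Is it true in $\R^3$? We show that it is not, and that the correct order is $\hbar^2$.

\begin{thm}\label{thm-counter}
For every $N\ge3$ there is a compactly supported $\rho\in\mathcal R$ such that $\hbar^{-2}\Delta_\hbar(\rho)$ has a finite and strictly positive limit as $\hbar\to0$.
\end{thm}

\begin{thm}\label{thm-upper}
For every $N\ge2$ and every $\rho\in\mathcal R$ we have $\Delta_\hbar(\rho)=O(\hbar^2)$ as $\hbar\to0$.
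\end{thm}

The coefficient can be computed when the classical problem has a smooth nondegenerate solution, which is the situation considered in \cite{GVS}. Given a function $v$, write $W(X)=V(X)-\sum_iv(x_i)$.

\begin{defi}\label{def-reg}
A density $\rho$ is \emph{regular} if there are an open set $O\subset\R^3$ and $v\in C^\infty(O)$ with the following properties.
\begin{enumerate}[(R1)]
\item $W\ge0$ on $O^N$, and $M=\{W=0\}$ is a three-dimensional submanifold. The Hessian of $W$ is positive definite on the normal spaces of $M$, and the $N$ projections $M\to\R^3$ are local diffeomorphisms.
\item There is an open set $O'\subset O$ such that every point of $M$ has a coordinate in $O'$, and every $x\in O'$ is a coordinate of exactly one point of $M$ up to permutations.
\item $\rho$ is the marginal of a probability $\gamma=a_+^8\,\mathrm{vol}_M$. Here $a$ is smooth and symmetric on $M$, the set $Z=\{a\ge0\}$ is compact, and $\nabla a\ne0$ on $\{a=0\}$.
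\end{enumerate}
\end{defi}

For such a density put $Z^\circ=\{a>0\}$ and
\[
B(\rho)=\inf\Big\{\int|\nabla_Mu|^2d\gamma:\ u\in H^1_{\rm loc}(Z^\circ;\HH)\text{ equivariant},\ |u|=1\Big\}.
\]

\begin{thm}\label{thm-limit}
If $\rho$ is regular, then $\Delta_\hbar(\rho)=B(\rho)\hbar^2+o(\hbar^2)$. Moreover, $B(\rho)=0$ if and only if there is a locally constant equivariant map from $Z$ to the unit sphere of $\HH$.
\end{thm}

In the absence of this obstruction the conjectured rate does hold, even without regularity. Let $K=\supp\rho$. A \emph{Kantorovich potential} is a function $v$ on $K$ such that $W\ge0$ on $K^N$ and $N\int v\rho$ is the minimal transport cost. A Lipschitz one exists for every $\rho\in\mathcal R$ \cite{BCD}. Its \emph{contact set} is $Z=\{X\in K^N:W(X)=0\}$. By (R2), this agrees with the notation of Definition \ref{def-reg}.

\begin{thm}\label{thm-exp}
Let $\rho\in\mathcal R$, and let $K$ be the closure of a bounded connected open set. Suppose that the contact set of a Lipschitz Kantorovich potential admits a locally constant equivariant map to the unit sphere of $\HH$. Then $\Delta_\hbar(\rho)\le e^{-c/\hbar}$ for some $c>0$ and all small $\hbar$.
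\end{thm}

So for regular densities with $\{\rho>0\}$ connected, the gap is either exponentially small or exactly of order $\hbar^2$. The second case arises because electrons may be permuted along paths inside $Z$, with no tunnelling. A related mechanism is familiar from the rotational spectra of Wigner molecules in symmetric traps \cite{YL}; here the density is prescribed, the spin is free, and there is no symmetry.

Theorems \ref{thm-upper}, \ref{thm-limit} and \ref{thm-exp} hold, with the same proofs, for any unitary representation $\tau$ of finite dimension at least two. Our results concern the value of the functional, and not its derivative in $\lambda$, which is the quantity computed in \cite{Grossi}. The densities of Theorem \ref{thm-counter} live near a graph, and we do not decide which case occurs for atoms.

\subsection*{Outline of the paper}
We repeatedly impose the density constraint by trimming a state and restoring the missing mass with tensor products, a device of Bindini and De Pascale \cite[Section 2]{BDP2}. In Section \ref{sec-mass} we combine it with the particle swaps of \cite{DGN} to prove Theorem \ref{thm-upper}. Section \ref{sec-exp} contains the proof of Theorem \ref{thm-exp}. In Section \ref{sec-reg} we expand the bosonic energy up to $O(\hbar^2)$ and deduce Theorem \ref{thm-limit}. Finally, in Section \ref{sec-ex} we build a regular density for which three electrons can be permuted arbitrarily.

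\section{Rearrangement of the mass}\label{sec-mass}

In this section we prove Theorem \ref{thm-upper}. For $P\ge0$ put $I(P)=\int|\nabla\sqrt P|^2$ and $E_\hbar(P)=E_\hbar(\sqrt P)$. We use three standard facts.
\begin{itemize}
\item $I$ is $1$-homogeneous and subadditive, so symmetrization does not increase it.
\item $I(P)$ is at least the sum of the values of $I$ on the $N$ marginals of $P$, with equality for tensor products.
\item If $\sum\eta_j^2=1$, then $\sum I(\eta_j^2P)=I(P)+\int\sum|\nabla\eta_j|^2P$.
\end{itemize}
Let $P_\hbar$ be the square of a bosonic minimizer, which exists by \cite{Lieb}. Our claims may be checked along subsequences. We therefore assume that $P_\hbar$ converges weakly to a symmetric probability $\gamma$. It has marginals $\rho$ and finite Coulomb energy.

Let $v$ be bounded, with $W\ge0$ on $K^N$, and let $U\subset\R^{3N}$ be symmetric. A \emph{box} is a product of $N$ open subsets of $\R^3$. A box $A$ is \emph{$(U,L)$-movable} if there are boxes $Q_1,\dots,Q_k$ meeting $\supp\gamma$ such that the $N(k+1)$ factors of $A,Q_1,\dots,Q_k$ can be regrouped into boxes $Q_0',\dots,Q_k'$ with
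\[
Q_l'\cap K^N\subset U,\qquad\sum_l\sup_{Q_l'\cap K^N}W\le L .
\]

\begin{lemma}\label{lem-move}
Let $A_1,\dots,A_J$ be $(U,L)$-movable. There are $m_0,C>0$ such that the following holds for small $\hbar$. Let $\eta_0,\dots,\eta_J$ be Lipschitz, with $\sum\eta_j^2=1$ near $K^N$, $\eta_0$ symmetric, and $\eta_j=0$ outside $A_j$ for $j\ge1$. Suppose that $m=\int(1-\eta_0^2)P_\hbar\le m_0$. Then there is a symmetric $P'$ with marginal $\rho$, vanishing outside $U\cup\{\eta_0\neq0\}$, such that
\[
E_\hbar(P')\le\FS_\hbar-\int(1-\eta_0^2)WP_\hbar+(L+C\hbar^2)m+\hbar^2\int\sum_{j\ge0}|\nabla\eta_j|^2P_\hbar .
\]
\end{lemma}

\begin{proof}
Split $P_\hbar$ into the pieces $P^j=\eta_j^2P_\hbar$, of masses $m^j$. For each $j\ge1$ and each auxiliary box $Q$ of $A_j$, fix $\theta\in C_c^\infty(Q;[0,1])$ with $\int\theta^2d\gamma>0$. If $m_0$ and $\hbar$ are small, the numbers $\int\theta^2P^0$ are bounded below. We can thus remove from $P^0$ pieces $t\theta^2P^0$ of mass $m^j$, where $t\le Cm$ and the sum of all the $t$'s is at most $1/2$. The two splittings raise the total value of $I$ by at most $\int\sum|\nabla\eta_j|^2P_\hbar+Cm$.

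For each $j\ge1$, take the normalized one-body marginals of $P^j$ and of its $k$ auxiliary pieces. Regroup them, as in the definition, into $k+1$ tensor products of mass $m^j$. This preserves the sum of all marginals and does not increase $I$. The products have $W$-energy at most $Lm^j$, and the pieces removed from $P^0$ had non-negative $W$-energy. Sum and symmetrize. As the density is unchanged, the integrals of $V$ and of $W$ change by the same amount.
\end{proof}

Write $D_\ell=\{X:\min_{i<j}|x_i-x_j|<\ell\}$.

\begin{prop}\label{prop-diag}
For every sufficiently small $\ell>0$ there is $C$ such that, for small $\hbar$, some symmetric $P'$ with marginal $\rho$ vanishes on $D_{\ell/2}$ and satisfies
\[
E_\hbar(P')\le\FS_\hbar+C\hbar^2\int_{D_\ell}P_\hbar .
\]
\end{prop}

\begin{proof}
Take $v=0$. The marginals of $\gamma$ have no atoms, and $\gamma$ does not charge the diagonals. Hence there are points $X^{i,b}\in\supp\gamma$, with $1\le i\le N$ and $b\in\{0,1\}$, whose $2N^2$ coordinates are at mutual distance greater than $10d$ for some $d>0$. Let $Q^{i,b}$ be the product of the balls of radius $d$ around the coordinates of $X^{i,b}$. Let $O^{i,b}$ be the set of points at distance greater than $3d$ from all these coordinates. Then $O^{i,0}\cup O^{i,1}=\R^3$.

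Each of the $2^N$ boxes $\prod_iO^{i,b_i}$ is $(D_d^c,L)$-movable, with $L=(N+1)N^2/d$. Indeed, replace the first factor of $Q^{i,b_i}$ by $O^{i,b_i}$, and form a last box from the $N$ displaced factors.

Let $\ell<\min(d,1/L,m_0/\FS_1)$. Take a symmetric $\eta_0$ equal to $0$ on $D_{\ell/2}$ and to $1$ outside $D_\ell$, and complete it to a Lipschitz quadratic partition of unity subordinate to these boxes. For $\hbar\le1$ we have $m\le\int_{D_\ell}P_\hbar\le\ell\FS_1\le m_0$. Since $V\ge L$ on $D_\ell$, Lemma \ref{lem-move} applies and gives the estimate.
\end{proof}

We now attach a spin to $P'$. The proof is a Gaussian version of the averaged projection onto the sphere of \cite{HKL}.

\begin{lemma}\label{lem-spin}
Given $\ell>0$, there is $C\ge2$ with the following property. Let $P$ be a symmetric probability density vanishing on $D_\ell$, with $I(P)<\infty$. Let $f:\R^{3N}\to\HH$ be smooth and equivariant, with $|f|\le1$ and bounded gradient. Then some $\Psi\in\mathcal A$ satisfies $|\Psi|^2=P$ and
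\[
\int|\nabla\Psi|^2\le I(P)+\int e_fP,\qquad
e_f=\begin{cases}|\nabla f|^2/|f|^2&\text{if }|f|>3/4,\\ C(1+|\nabla f|^2)&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Let $(\theta_k)$ be the lattice translates of a bump function, with $\sum\theta_k^2=1$ and supports of diameter less than $\ell$. Let $g_k$ be independent standard Gaussian vectors in $\HH$. The random field
\[
g(X)=\sum_\sigma\tau(\sigma)^{-1}\sum_k\theta_k(\sigma X)g_k
\]
is smooth and equivariant, and the moments of $\nabla g(X)$ are bounded uniformly in $X$. Outside $D_\ell$ the points $\sigma X$ are at mutual distance at least $\ell$, so $g(X)$ has covariance $N!\,\mathrm{Id}$.

Put $w=f+\chi(|f|)g$, where $\chi$ is a cut-off equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,1]$. Outside $D_\ell$, either the mean or the standard deviation of $w$ is bounded below. As $\dim_\R\HH\ge4$, this gives $\mathbb E|w|^{-3}\le C$. By H\"older's inequality, $\mathbb E(|\nabla w|^2/|w|^2)\le e_f$ there.

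Choose a realization with $w\ne0$ $P$-almost everywhere and $\int P|\nabla w|^2/|w|^2\le\int e_fP$. Then $\Psi=\sqrt P\,w/|w|$ is the $H^1$ limit of $\sqrt P\,w/(|w|^2+s)^{1/2}$ as $s\downarrow0$. It satisfies $|\nabla\Psi|^2=|\nabla\sqrt P|^2+P|\nabla(w/|w|)|^2$, which gives the bound.
\end{proof}

Applying Lemma \ref{lem-spin} with $f=0$ to the density of Proposition \ref{prop-diag}, we obtain Theorem \ref{thm-upper}.

\section{Exponential estimates}\label{sec-exp}

Here $\rho$ and $v$ are as in Theorem \ref{thm-exp}, and $K=\overline\Omega$ with $\Omega$ bounded, open and connected. By the convergence of $\FS_\hbar$ recalled in the introduction, $\gamma$ is optimal, so $\supp\gamma\subset Z$. The set $Z$ is compact and avoids the diagonals.

\begin{lemma}\label{lem-chain}
For every $L>0$, every $Y\in K^N$ lies in an $(\R^{3N},L)$-movable box.
\end{lemma}

\begin{proof}
For $x\in K$ choose $X(x)\in\supp\gamma$ with first coordinate $x$. Let $w(x,x')$ be the value of $W$ at $X(x)$ when $x$ is replaced by $x'$. For nearby points, $w(x,x')\le C|x-x'|$. If $v$ is differentiable at $x\in\Omega$, then $\nabla v(x)=\nabla_1V(X(x))$, and uniformly
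\begin{equation}\label{eq-step}
w(x,x')=v(x)+\nabla v(x)\cdot(x'-x)-v(x')+O(|x-x'|^2).
\end{equation}

We claim that any $y,y'\in K$ are joined by a chain $y=p_0,\dots,p_n=y'$ with $\sum_lw(p_l,p_{l-1})$ arbitrarily small. Take a smooth path in $\Omega$ whose endpoints are close to $y$ and $y'$. Discretize it with step $O(1/n)$, and translate it by a small random vector with a fixed smooth density. The first and last steps of the chain are cheap. For the other steps, taking the expectation in \eqref{eq-step} replaces $v$ by a smooth function, so the expected sum of the right-hand sides is $O(1/n)$. This proves the claim.

Fix $Y'\in Z$ and join each $y_i$ to $y_i'$ by such a chain. Insert $p_{l-1}$ in $X(p_l)$ in place of $p_l$, for all $l$ and all $N$ chains. The particles left over form $Y'$. The total value of $W$ on the new configurations is as small as we wish. By continuity, all the points may be replaced by small balls.
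\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exp}]
Write $d=\dist(\cdot,Z)$. The given unit map extends to a locally constant equivariant map $u$ on $\{d<4r\}$ for some $r>0$. Choose $w_0>0$ with $W\ge w_0$ on $K^N\cap\{d\ge r\}$. By Lemma \ref{lem-chain}, finitely many boxes $A_j$, movable with $L=w_0/2$, cover $K^N$. They are automatically $(\{d<r\},L)$-movable. Let $(\zeta_j)$ be a subordinate quadratic partition of unity.

Let $\eta$ be symmetric, bounded and Lipschitz, and let it vanish on $\{d\le r\}$. Apply Lemma \ref{lem-move} with $\eta_j=s\eta\zeta_j$ and $\eta_0=\sqrt{1-s^2\eta^2}$. Use $E_\hbar(P')\ge\FS_\hbar$, divide by $s^2$ and let $s\to0$. For small $\hbar$ this gives
\[
\frac{w_0}4\int\eta^2P_\hbar\le\hbar^2\int|\nabla\eta|^2P_\hbar .
\]
Following Agmon \cite{Agmon}, take $\eta=\exp\big(\kappa\min((d-r)_+,r)/\hbar\big)-1$ with $\kappa^2=w_0/16$. Since $\hbar|\nabla\eta|\le\kappa(\eta+1)$, we get $\int\eta^2P_\hbar\le1$. Hence $\int_{\{d\ge2r\}}P_\hbar\le Ce^{-2\kappa r/\hbar}$.

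Now apply Lemma \ref{lem-move} with $\eta_0=1$ on $\{d\le2r\}$ and $\eta_0=0$ on $\{d\ge3r\}$. It yields $P'$ supported in $\{d\le3r\}$ with $E_\hbar(P')\le\FS_\hbar+Ce^{-2\kappa r/\hbar}$. The wave-function $u\sqrt{P'}\in\mathcal A$ has the same density and the same energy as $P'$.
\end{proof}

\section{Regular densities}\label{sec-reg}

In this section we prove Theorem \ref{thm-limit}. Let $\rho$ be regular. In a tubular neighbourhood of $Z$ write $X=m+y$, with $m=m(X)\in M$ and $y$ in the normal space $N_m$. Put $A(m)=(\frac12\nabla^2W(m))^{1/2}$.

Every smooth symmetric function $\omega$ on $M$ has the form $\sum_ih(x_i)$ near $Z$, with $h$ smooth. Indeed, take $0\le\chi\in C_c^\infty(O')$ with $\sum\chi(x_i)>0$ on $Z$. Define $h(x)$ as $\chi(x)$ times the value of $\omega/\sum\chi(x_i)$, cut off away from $Z$, at the configuration containing $x$.

This has two consequences. First, $\gamma$ is the only symmetric probability on $Z$ with marginal $\rho$. Second, $\tr A=\sum v_1(x_i)$ near $Z$ in $M$, for some smooth $v_1$. Put
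\[
E_0=N\int v\rho,\qquad E_1=N\int v_1\rho,\qquad
\mathcal E(\Psi)=\int\hbar^2|\nabla\Psi|^2+\Big(W-\hbar\sum_iv_1(x_i)\Big)|\Psi|^2 .
\]
If $\rho[\Psi]=\rho$, then $\mathcal E(\Psi)=E_\hbar(\Psi)-E_0-\hbar E_1$.

\begin{lemma}\label{lem-square}
Near $Z$ there is a smooth vector field $\xi(m+y)\in N_m$ with $\xi=A(m)y+O(|y|^2)$ and the following property. Fix a cut-off $\zeta$ equal to $1$ on a neighbourhood $\mathcal N$ of $Z$ and supported in the domain of $\xi$. For small $\hbar$ and $\|\Psi\|_2\le1$,
\begin{enumerate}[(i)]
\item if $\Psi$ vanishes outside $K^N$, then $\int_{\mathcal N}|\hbar\nabla\Psi+\xi\Psi|^2\le2\mathcal E(\Psi)+C\hbar^2$;
\item if $\Psi$ is supported in $\mathcal N$, then $\mathcal E(\Psi)\le2\int|\hbar\nabla\Psi+\xi\Psi|^2+C\hbar^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Taylor's formula, $W(X)=y\cdot\tilde A(X)^2y$, where $\tilde A(X)$ is positive definite on $N_m$, depends smoothly on $X$, and equals $A$ on $M$. Put $\xi=\tilde Ay$, so that $|\xi|^2=W$. The function $\dv\xi-\sum v_1(x_i)$ vanishes on $M$. Hence it equals $2\xi\cdot\xi_1$ for a smooth field $\xi_1$. With $\eta=\zeta(\xi+\hbar\xi_1)$, integration by parts gives
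\[
\mathcal E(\Psi)=\int|\hbar\nabla\Psi+\eta\Psi|^2+\int\mathsf R|\Psi|^2,
\]
\[
\mathsf R=(1-\zeta^2)W+\hbar\Big[(\zeta-1)\sum v_1(x_i)+2\zeta(1-\zeta)\xi\cdot\xi_1+\nabla\zeta\cdot\xi\Big]+O(\hbar^2).
\]
On $\mathcal N$ we have $\mathsf R=O(\hbar^2)$, which proves (ii). On $K^N\setminus\mathcal N$ the function $W$ is bounded below by a positive constant, and $|\nabla\zeta|^2\le C(1-\zeta)$. Thus $\mathsf R\ge c(1-\zeta)-C\hbar\sqrt{1-\zeta}-C\hbar^2\ge-C'\hbar^2$ on $K^N$, which proves (i).
\end{proof}

The next trial state is a corrected version of the Gaussian ansatz of \cite{GVS}. As in \cite{CDS}, it is made of a main part and a remainder. What we need is the precision $O(\hbar^2)$.

\begin{prop}\label{prop-bos}
$\FS_\hbar(\rho)=E_0+\hbar E_1+O(\hbar^2)$.
\end{prop}

\begin{proof}
The lower bound follows from Lemma \ref{lem-square}(i). We prove the upper bound in three steps.

\emph{The main part.} Let $\Sigma(m)$ be $(2A)^{-1}$ on $N_m$ and $0$ on $T_mM$, and let $\Sigma_{ii}$ be its diagonal blocks. Use $m_i$ as a local coordinate on $Z^\circ$, call $\varrho_i$ the density of $\gamma$ in this coordinate, and put
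\[
b_i=\frac{\dv(\varrho_i\Sigma_{ii})}{2\varrho_i}.
\]
Split $b=(b_1,\dots,b_N)$ into tangential and normal parts $b^T+b^\perp$, and define
\[
g=-a^{-8}\dv_M(a^8b^T),\qquad h=2Ab^\perp .
\]
Their derivatives of order $k$ are $O(a^{-2-k})$ and $O(a^{-1-k})$ respectively.

Let $\chi$ be a cut-off on $[0,\infty)$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For a large constant $\Lambda$ put
\[
s=\Lambda\hbar^2a^{-8},\qquad\psi=(1-s)^2\chi(s)^2,\qquad\bar s=\min(s,1).
\]
Then $\bar s\le1-\psi\le C\bar s$ and $|\nabla^k\psi|\le C_k\bar sa^{-k}$ for $k\ge1$, with constants independent of $\Lambda$. Also $\psi=0$ where $a\le a_0:=(\Lambda\hbar^2)^{1/8}$.

Write $y=\sqrt\hbar\,\Sigma^{1/2}z$. Let $\mathsf G(m,y)\,dy$ be the law of $y$ when $z\in N_m$ has a probability density proportional to $\chi(\hbar^{1/6}|z|)^2e^{-|z|^2/2}$. Define $P_1\,dX$ as the image under $(m,y)\mapsto m+y$ of
\[
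\psi a^8(1+\hbar g+y\cdot h)\,\mathsf G(m,y)\,dm\,dy .
\]
On the support, $|y|=O(\hbar^{1/3})$ and $a\ge c\hbar^{1/4}$. So the bracket tends to $1$ uniformly, and $P_1$ is non-negative and symmetric. Since $\nabla(\frac12y\cdot A(m)y)=\xi+O(|y|^2)$, direct differentiation gives
\begin{equation}\label{eq-main}
\int|\hbar\nabla\sqrt{P_1}+\xi\sqrt{P_1}|^2\le C\iint(|y|^4+\hbar^2a^{-2})a^8\,\mathsf G\,dm\,dy+O(\hbar^2)=O(\hbar^2).
\end{equation}
The derivative of the cut-off in $z$ is exponentially small here. By Lemma \ref{lem-square}(ii), $\mathcal E(\sqrt{P_1})\le C\hbar^2$.

\emph{Its marginal.} Send $m+y$ to the point of $M$ near $m$ whose first coordinate is $m_1+y_1$. Let $\mu$ be the density on $M$ of the image of $P_1$. It is supported in $\{a\ge a_0/2\}$, because $\hbar^{1/3}\ll a_0$.

In the coordinate $x=m_1$ and a local orthonormal frame of the normal bundle, we compute $\mu$ by pushing forward under $x\mapsto x+\sqrt\hbar(\Sigma^{1/2}z)_1$ and then integrating in $z$. Expand the push-forward in powers of $\sqrt\hbar$.
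\begin{itemize}
\item The terms of order $\hbar^{1/2}$ and $\hbar^{3/2}$ are odd in $z$, so they integrate to zero.
\item The fourth-order remainder is $O(\hbar^2a^4)$. Indeed, $\psi a^8$, $\psi a^8h$ and $\psi a^8g$ must be differentiated at most four, three and two times, and $a$ changes by a bounded factor along the displacement.
\item The covariance of $z$ is $(1+O(\hbar^2))\mathrm{Id}$. With covariance $\mathrm{Id}$ and with $\psi$ replaced by $1$, the coefficient of $\hbar$ acts on a test function $\varphi(x)$ as
\[
\int\big[g\varphi+(\Sigma h)_1\cdot\nabla\varphi+\tfrac12\Sigma_{11}:\nabla^2\varphi\big]d\gamma
=\int\big[b_1\cdot\nabla\varphi+\tfrac12\Sigma_{11}:\nabla^2\varphi\big]\varrho_1\,dx=0 .
\]
Only the terms containing $1-\psi$ or its derivatives survive.
\end{itemize}
Therefore, on $\{a\ge a_0/2\}$ and for small $\hbar$,
\[
|\mu-\psi a^8|\le C\hbar^2a^4+C\hbar\bar sa^6,
\]
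with $C$ independent of $\Lambda$. The same expansion bounds the gradient, with an extra factor $1/a$.

In this region $\bar sa^8\ge2^{-8}\Lambda\hbar^2$ and $\hbar a^{-2}=O(\hbar^{1/2})$. Fix $\Lambda$ large. For small $\hbar$, the deficit $\sigma=a^8-\mu$ then satisfies, on all of $Z^\circ$,
\[
\tfrac12\bar sa^8\le\sigma\le C\bar sa^8\le C'\hbar^2,\qquad|\nabla\sigma|\le C\sigma/a .
\]

\emph{The remainder.} The marginal of $P_1$ is $\rho-\bar\sigma$, where $\bar\sigma$ is the first marginal of $\sigma$. By a finite partition of unity on $Z$, we have $0\le\bar\sigma\le C\hbar^2$ and $I(\bar\sigma)\le C$. Put $P_2=(\int\bar\sigma)^{1-N}\bar\sigma^{\otimes N}$. Then $I(P_2)\le C$ and
\[
\int VP_2\le C\sup_x\int\frac{\bar\sigma(x')}{|x-x'|}dx'\le C\hbar^2 .
\]
So $\mathcal E(\sqrt{P_2})\le C\hbar^2$. The sum $P_1+P_2$ has marginal $\rho$, and subadditivity concludes the proof.
\end{proof}

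\begin{prop}\label{prop-inf}
$\liminf_{\hbar\to0}\hbar^{-2}\Delta_\hbar\ge B(\rho)$.
\end{prop}

\begin{proof}
Take $\Psi=\Psi_\hbar\in\mathcal A$ with density $\rho$ and energy at most $\FA_\hbar+\hbar^3$. Since $E_\hbar(|\Psi|)\ge\FS_\hbar$,
\begin{equation}\label{eq-perp}
\hbar^{-2}\Delta_\hbar+\hbar\ge\int|\nabla\Psi|^2-\big|\nabla|\Psi|\big|^2=\int|(\nabla\Psi)^\perp|^2 .
\end{equation}
Here $\perp$ is the projection orthogonal to $\Psi(X)$ for the real scalar product of $\HH$. By Theorem \ref{thm-upper}, Proposition \ref{prop-bos} and Lemma \ref{lem-square}(i),
\begin{equation}\label{eq-bounds}
\int_{\mathcal N}|\nabla\Psi+\hbar^{-1}\xi\Psi|^2\le C,\qquad\int W|\Psi|^2\le C\hbar .
\end{equation}
In particular $|\Psi|^2$ converges weakly to $\gamma$.

Put $f_\hbar(m,z)=\hbar^{(3N-3)/4}\Psi(m+\sqrt\hbar z)$ for $m\in Z^\circ$ and $z\in N_m$, and work in local orthonormal frames. The first bound in \eqref{eq-bounds} gives $\nabla_zf_\hbar+Az\,f_\hbar\to0$ in $L^2_{\rm loc}$.

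The derivative of $f_\hbar$ in a direction $t\in T_mM$ is the rescaled derivative of $\Psi$ along a vector $t+O(\sqrt\hbar|z|)$. Since $t\cdot\xi=0$, the scalar product of this vector with $\xi/\hbar$ is $O(|z|^2)$. So \eqref{eq-bounds} also bounds $\nabla_mf_\hbar$ in $L^2_{\rm loc}$.

Along a subsequence, $f_\hbar$ therefore converges weakly in $H^1_{\rm loc}$, strongly in $L^2_{\rm loc}$ and almost everywhere, to $f=\bar f(m)e^{-z\cdot Az/2}$. By the second bound in \eqref{eq-bounds}, no mass escapes as $|z|\to\infty$. Hence $\int|f|^2dz=a^8$. Thus $f$ is a smooth positive function times an equivariant unit map $u\in H^1_{\rm loc}(Z^\circ)$.

The projections orthogonal to $f_\hbar$ converge almost everywhere, so $(\nabla_mf_\hbar)^\perp$ converges weakly in $L^2_{\rm loc}$ to $(\nabla_mf)^\perp=|f|\nabla_Mu$. On compact sets of $(m,z)$, an orthonormal basis of $T_mM$ is perturbed only by $O(\sqrt\hbar)$, and the Jacobian of $(m,y)\mapsto m+y$ tends to $1$. By lower semicontinuity and exhaustion, the lower limit of the right-hand side of \eqref{eq-perp} is at least $\int|\nabla_Mu|^2d\gamma$.
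\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-limit}]
Let $u$ be admissible for $B(\rho)$, with finite energy. The flow of $\nabla_Ma$ for a short time $t$ is equivariant, does not decrease $a$, and maps $Z$ into $Z^\circ$. Composing $u$ with it multiplies the energy by at most $1+Ct$. So we may suppose that $u$ is of class $H^1$ on a neighbourhood of $Z$ in $M$. Approximate it there, in $H^1$ and almost everywhere, by smooth equivariant maps $u_k$ with $|u_k|\le1$. Let $f_k$ be $u_k(m(X))$ times a symmetric cut-off equal to $1$ near $Z$.

Choose $\ell$ in Proposition \ref{prop-diag} so small that $\overline{D_\ell}\cap Z=\emptyset$. As $P_\hbar$ converges to $\gamma$, we get $E_\hbar(P')\le\FS_\hbar+o(\hbar^2)$. Consequently $P'$ converges to $\gamma$ too. The function $e_{f_k}$ of Lemma \ref{lem-spin} is bounded and upper semicontinuous, so
\[
\limsup_{\hbar\to0}\hbar^{-2}\Delta_\hbar\le\int e_{f_k}d\gamma .
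\]
On $Z$ we have $|\nabla f_k|=|\nabla_Mu_k|$. The right-hand side thus tends to $\int|\nabla_Mu|^2d\gamma$. Together with Proposition \ref{prop-inf}, this proves the expansion.

Finally, $Z$ is a compact manifold with boundary, so its components correspond to those of $Z^\circ$. If $B(\rho)=0$, the Poincar\'e inequality shows that a subsequence of a minimizing sequence converges locally to a locally constant equivariant unit map. The converse is clear.
\end{proof}

\section{Construction of the counterexample}\label{sec-ex}

The goal of this section is the following

\begin{thm}\label{thm-ex}
For every $N\ge3$ there is a regular density such that some component of $Z$ is invariant under all permutations of the first three particles.
\end{thm}

Theorem \ref{thm-counter} follows at once. A locally constant equivariant map would take, on this component, a value totally antisymmetric in three spin indices. There is no such nonzero vector in $(\C^2)^{\otimes N}$. Hence $B(\rho)>0$ by Theorem \ref{thm-limit}, and $B(\rho)<\infty$ by Theorem \ref{thm-upper}.

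We first let the electrons move one at a time on a graph. We then make the resting electrons move slightly, and finally thicken the resulting curves. The parameters are chosen in this order: $R$ large, $\delta$ small, $\eps$ small.

\subsection{The graph}
Let $C_L$ be the unit circle in the horizontal plane. Mark on it three \emph{sites}: $p=(-1,0,0)$, and $\alpha,\beta$ at angles $-\pi/3$ and $\pi/2$ from $p$. Put $e=(1,0,1)/\sqrt2$, and call \emph{bridge} the segment from $-p$ to $-p+Re$. Reflection through the midpoint of the bridge gives a second circle $C_R$ with three sites. Let $q$ be the image of $p$. The graph $G$ is the union of the two circles and the bridge, and the midpoint divides it into a left and a right half. The electrons $k=4,\dots,N$ rest at the further sites $b_k=(k-2)Re$.

The first three electrons perform these motions.
\begin{itemize}
\item One rests at $q$ and two are on $C_L$. In turn, one of the two runs counterclockwise from a site to the next, while the other rests at the third site.
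\item The reflected motion takes place on $C_R$, with one electron at $p$.
\item Two rest at $p$ and $q$, and the third is anywhere on the bridge.
\end{itemize}
Let $\Gamma^0$ be the set of all these configurations and their relabellings. Start from $(p,x,q)$ with $x$ on the bridge. A turn on $C_L$ exchanges the first two electrons, and a turn on $C_R$ exchanges the last two. So a component of $\Gamma^0$ is invariant under $\Sym_3$.

On each circle the motion has three \emph{corners}, at which an electron $x_1$ stops and another one, $x_2$, starts. Let $t_1,t_2$ be their unit tangents, and put
\[
H_{ij}=\nabla_i\nabla_jV=\mathsf H(x_i-x_j),\qquad\mathsf H(z)=|z|^{-3}\Big(\mathrm{Id}-3\frac{zz^T}{|z|^2}\Big),\qquad H=H_{12}.
\]
The next lemma transfers the mobility from $x_1$ to $x_2$ in such a way that the force on every other electron keeps varying in all three directions.

\begin{lemma}\label{lem-corner}
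Let $R$ be large. At each corner there are smooth $\omega_1,\omega_2\ge0$ on $\R$ and a smooth path $\hat Q(s)$, $s\in[0,1]$, of positive definite matrices, with these properties:
\begin{enumerate}[(i)]
\item $\omega_1+\omega_2=1$, $\{\omega_2=0\}=(-\infty,0]$ and $\{\omega_1=0\}=[1,\infty)$;
\item $\hat Qt_2=-Ht_1$;
\item $\omega_1H_{k1}-\omega_2H_{k2}\hat Q^{-1}H$ is invertible for all $s\in[0,1]$ and all $k\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G_k=HH_{k1}^{-1}H_{k2}$. It suffices to find a path of positive definite matrices $Q$, coming from infinity along a ray and going to $0$ along a ray, such that $Qt_2\in\R Ht_1$ and every $Q-G_k$ is invertible. Indeed, $t_2\cdot Ht_1<0$ by the formulas below, so $Qt_2=-\lambda Ht_1$ with $\lambda>0$. After smoothing and reparametrizing the path, we take $\hat Q=Q/\lambda$ and $\omega_1/\omega_2=\lambda$.

Let $r$ and $n$ be the length and direction of the chord $x_1x_2$, and let $n'\perp n$ be a horizontal unit vector. With suitable orientations,
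\[
t_1=n\cos\phi+n'\sin\phi,\qquad t_2=n\cos\phi-n'\sin\phi,\qquad0<\phi<\pi/2 .
\]
For all three chords, $\vartheta=n\cdot e$ satisfies $0<|\vartheta|<1$.

Each resting electron is at $x_1-R_ke+O(1)$, where the $R_k$ are distinct nonzero integer multiples of $R$. Hence $G_k=H+E/R_k+O(R^{-2})$. Here $E$ is a nonzero multiple of $H\mathsf H(e)^{-1}\partial_n\mathsf H(e)$, that is, of
\[
-2\vartheta\,\mathrm{Id}+\vartheta\,ee^T+3\vartheta\,nn^T+en^T+(4-3\vartheta^2)\,ne^T .
\]
The symmetric part of $E$ is definite on $n^\perp$. Its antisymmetric part is a nonzero multiple of $ne^T-en^T$.

For $\lambda$ near $1$ put
\[
\nu=-H(t_2+\lambda t_1),\qquad Q_0=H+\frac{\nu\nu^T}{\nu\cdot t_2},\qquad\Pi=\nu^\perp .
\]
Then $Q_0t_2=-\lambda Ht_1$. For $\lambda=1$ we have $\nu=4r^{-3}n\cos\phi$ and $Q_0=r^{-3}(\mathrm{Id}+nn^T)$. Fix $\lambda\ne1$ so close to $1$ that $\nu\cdot t_2>0$, $Q_0>0$, and the symmetric part of $E$ is definite on $\Pi$. The vector $\nu$ is horizontal and not parallel to $n$, so $\det(n,e,\nu)\ne0$. Hence the antisymmetric part of $E$ does not vanish on $\Pi$.

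Identify quadratic forms on $\Pi$ with symmetric matrices $S$ such that $St_2=0$. Take a Schur complement in the decomposition $\R t_2\oplus\Pi$. It shows that $Q_0+S-G_k$ is invertible if and only if the $2\times2$ form $S-E_k$ is, where
\[
E_k=E|_\Pi/R_k+O(R^{-2})
\]
does not depend on $S$. For large $R$ the symmetric parts $E_k^s$ are totally ordered, and the antisymmetric parts have off-diagonal entries $a_k\ne0$.

Fix $S_0>0$ on $\Pi$ with $Q_0-S_0>0$. Let $S$ go from $S_0$ to $-S_0$ along the polygonal path through the $E_k^s$ in decreasing order. Each $S-E_k^s$ stays semidefinite, so
\[
\det(S-E_k)=\det(S-E_k^s)+a_k^2>0 .
\]

Complete the path with the rays $t(Q_0+S_0)$, $t\ge1$, and $t(Q_0-S_0)$, $0\le t\le1$. On the first ray $Q-H$ is uniformly positive. On the second it is uniformly negative on $\Pi$ and uniformly positive on $n$. In both cases its inverse is bounded independently of $R$, so $Q-G_k$ is invertible for large $R$.
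\end{proof}

We round off each corner at scale $\delta$, letting the two angles move with speeds $\delta\omega_1(s)$ and $\delta\omega_2(s)$. This gives a set $\Gamma$ with the same connectivity as $\Gamma^0$. The motion on each circle is now a smooth curve.

\subsection{A potential on the graph}
Fix a large symmetric compact set $\mathcal K$ that avoids the diagonals. On $\mathcal K$ consider the Moreau envelope
\begin{equation}\label{eq-moreau}
c(X)=\min_Y\Big(V(Y)+\frac{|X-Y|^2}{2\eps}\Big).
\end{equation}
For small $\eps$ the minimizer is unique and equals $Y(X)=X-\eps\nabla c(X)$, and $\nabla V(Y(X))=\nabla c(X)$. Extend $c$ symmetrically so that $c-V$ is smooth, is supported in a fixed compact set avoiding the diagonals, and tends to $0$ in $C^2$ as $\eps\to0$. Let $G_+=G\cup\{b_4,\dots,b_N\}$.

\begin{lemma}\label{lem-graph}
For large $R$ and small $\delta,\eps$, there is a Lipschitz function $v$ on $G_+$, bounded uniformly in $\delta$, $\eps$ and the choice of $\mathcal K$, such that $c(X)\ge\sum v(x_i)$ on $G_+^N$, with equality exactly on $\Gamma$. Along $\Gamma$ we have $dv(x_i)=\nabla_ic\cdot dx_i$.

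Moreover, suppose that in $X\in\Gamma$ the electron $x_i$ is just leaving or just reaching a site. Then the pair $(x_i,\nabla_ic(X))$ determines $X$ up to permutations.
\end{lemma}

\begin{proof}
Keep $b_4,\dots,b_N$ occupied for the moment. Let $f(\theta,\theta')$, for $\theta<\theta'<\theta+2\pi$, be the value of $c$ when two electrons are on $C_L$ at these angles and one is at $q$. The function $1/\sin(t/2)$ is uniformly convex on $(0,2\pi)$, so $\partial_\theta\partial_{\theta'}f<0$ for small $\eps$.

The motion is a monotone curve in the variables $(\theta,\theta')$. Both this curve and $f$ are invariant under $(\theta,\theta')\mapsto(\theta',\theta+2\pi)$. Define $v$ by $dv(\theta)=\partial_\theta f\,d\theta$ along the curve. By invariance, $dv(\theta')=\partial_{\theta'}f\,d\theta'$ as well, so $f-v(\theta)-v(\theta')$ is constant on the curve. Invariance then shows that $v$ is periodic. By the sign of the mixed derivative, this constant is the minimum of $f-v(\theta)-v(\theta')$, and it is attained only on the curve.

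Extend $v$ continuously along the bridge by $dv=\nabla_ic\cdot dx_i$, and then to $C_R$ in the same way as on $C_L$. Normalize it so that
\[
w(x,y,z)=c(x,y,z,b_4,\dots,b_N)-v(x)-v(y)-v(z)
\]
vanishes on $\Gamma$. We claim that the following estimates, and their reflections, hold for some $c_0>0$.
\begin{enumerate}[(a)]
\item $w\ge c_0$ if $x,y,z$ are all in the left half.
\item $w(x,y,z)\ge w(x,y,q)+c_0|z-q|$ if $x,y$ are in the left half and $z$ is in the right half.
\item $w(x,y,q)\ge w(p,y,q)+c_0|x-p|$ if $x\in C_L$ and $y$ is in the left half of the bridge.
\item $w(x,y,q)\ge c_0$ if $x,y$ are both in the left half of the bridge.
\end{enumerate}
As $\delta,\eps\to0$, the function $w$ differs from its value at $\delta=\eps=0$ by a function of vanishing Lipschitz norm. So it suffices to treat $\delta=\eps=0$. The potential of the $b_k$ is then absorbed in $v$, and we may ignore it.

Write $\varphi_b(x)=1/|x-b|$. On $C_L$ and the bridge we have $v=v_L+\varphi_q$ up to a constant, with $v_L$ as follows. It satisfies $v_L(b)+v_L(b')=1/|b-b'|$ for distinct sites of $C_L$. It equals $\varphi_b-v_L(b)$ on the arc opposite to $b$, and $\varphi_p-v_L(p)$ on the bridge. Put $\kappa=v_L(p)$. Then
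\[
2\kappa=1+\frac1{\sqrt2}-\frac1{2\sin(5\pi/12)}>1 .
\]
On the two arcs leaving $p$, the distance from the opposite site increases with nonzero derivative. On the third arc $v_L\le1-\kappa$, and on the bridge $v_L\le\frac12-\kappa$. Thus
\begin{equation}\label{eq-peak}
\kappa-v_L(x)\ge c_1\min(|x-p|,1),
\end{equation}
with $c_1>0$ independent of $R$. The same holds for the reflected function $v_R$ and the point $q$. Furthermore,
\[
w(x,y,q)=|x-y|^{-1}-v_L(x)-v_L(y).
\]

Estimate (d) follows from $2\kappa>1$. Estimate (c) follows from \eqref{eq-peak}, because $p$ is the point of $C_L$ farthest from any point of the bridge. Therefore $w(x,y,q)\ge0$ on the left half. Summing this over the three pairs gives $V(x,y,z)\ge2(v_L(x)+v_L(y)+v_L(z))$. Hence $w\ge\kappa-O(1/R)$ there, which is (a). Finally, in case (b),
\[
w(x,y,z)-w(x,y,q)=\kappa-v_R(z)+(\varphi_z-\varphi_q)(x)+(\varphi_z-\varphi_q)(y)+\varphi_p(q)-\varphi_p(z).
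\]
The terms containing $\varphi$ are $O(|z-q|/R^2)$ for $z\in C_R$, and at least $-C/R$ for $z$ on the bridge. So \eqref{eq-peak} gives (b).

Together with the analysis on the circles, (a)--(d) show that $w\ge0$, with equality exactly on $\Gamma$. If $N>3$, subtract a large constant $\Lambda$ from $v$ on $G$ and put $v(b_k)=3\Lambda/(N-3)$. This does not affect configurations in which all the $b_k$ are occupied, and it makes the inequality strict for the others.

For the last assertion, the component of $\nabla_ic(X)$ tangent to the circle is a one-sided derivative of $v$ at the site. For other configurations of the motion on the same circle, with an electron at this site, that component is different because $\partial_\theta\partial_{\theta'}f<0$. For all remaining ones it lies strictly between the two one-sided derivatives, by (b) and (c).
\end{proof}

\subsection{Moving the resting electrons}
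Let $\hat\Gamma=Y(\Gamma)$, and let $\hat G\subset\R^3$ be the set of coordinates of points of $\hat\Gamma$. Each $y=x_i-\eps\nabla_ic(X)\in\hat G$ determines $x_i$. Indeed, for nearby $x'\in G_+$, Lemma \ref{lem-graph} gives
\[
v(x')-v(x_i)\le\nabla_ic(X)\cdot(x'-x_i)+C|x'-x_i|^2 .
\]
Adding the analogous inequality at $x'$ yields $(y'-y)\cdot(x'-x_i)\ge(1-2C\eps)|x'-x_i|^2$. We may therefore define
\[
\hat v(y)=v(x_i)-\frac{|x_i-y|^2}{2\eps},\qquad\hat W(Y)=V(Y)-\sum_i\hat v(y_i).
\]

Let $Y\in\hat G^N$, and let $X\in G_+^N$ be the underlying configuration. We choose $\mathcal K$ so large that $X\notin\mathcal K$ forces $\hat W(Y)>0$, by the singularity of $V$. If $X\in\mathcal K$, then
\[
\hat W(Y)=\Big[V(Y)+\frac{|X-Y|^2}{2\eps}-c(X)\Big]+\Big[c(X)-\sum_iv(x_i)\Big].
\]
Hence $\hat W\ge0$ on $\hat G^N$, with equality exactly on $\hat\Gamma$.

\begin{lemma}\label{lem-jets}
For small $\delta$ and $\eps$, the function $\hat v$ has a smooth extension near $\hat G$ such that, at every point of $\hat\Gamma$, we have $\nabla\hat W=0$ and $\nabla^2\hat W\ge0$. The kernel of $\nabla^2\hat W$ is three-dimensional and projects isomorphically onto each factor $\R^3$.
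\end{lemma}

\begin{proof}
Write $c_{ij}=\nabla_i\nabla_jc$. We define a three-plane $T(X)$ containing the tangent to $\Gamma$ and depending smoothly on $X$. Outside the rounded corners, $T$ is the factor $\R^3$ of the moving electron. In a rounded corner, correct $\hat Q$ smoothly, by a symmetric matrix that is small with $\delta$ and $\eps$, so that $\hat Qt_2=-c_{21}t_1$ for the actual tangents. Then put
\[
T=\{(\omega_1\mu,\,-\omega_2\hat Q^{-1}c_{21}\mu,\,0,\dots,0):\mu\in\R^3\}.
\]
Let $k_i$ and $J_i$ be the maps $T\to\R^3$ given by the $i$-th blocks of $\xi$ and of $(\nabla^2c)\xi$. Each $k_i$ is zero or invertible. If $k_i=0$, then $J_i$ is invertible, by Lemma \ref{lem-corner}(iii) and the invertibility of the $H_{ij}$.

If $k_i$ is invertible, put $d_i=J_ik_i^{-1}$. If $k_i=0$, let $d_i$ be the form equal to $0$ at the origin and to $-\infty$ elsewhere. When a single electron moves, its form is $d_i=c_{ii}$. When two move, putting $Q=\omega_1\hat Q/\omega_2$, we find
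\[
d_1=c_{11}-c_{12}Q^{-1}c_{21},\qquad d_2=c_{22}-Q .
\]
In that case, for $\xi=(\xi_1,\xi_2,0,\dots,0)$,
\[
\nabla^2c[\xi]-d_1[\xi_1]-d_2[\xi_2]=|Q^{1/2}\xi_2+Q^{-1/2}c_{21}\xi_1|^2 .
\]
In all cases, the $d_i$ are symmetric and uniformly bounded above, and $\nabla^2c[\xi]\ge\sum d_i[\xi_i]$ with equality exactly on $T$.

For small $\eps$ it follows that $k_i-\eps J_i$ is invertible. The matrix $D_i=J_i(k_i-\eps J_i)^{-1}$ is smooth along $\Gamma$ and symmetric. Also $\nabla^2V(Y(X))=\nabla^2c\,(\mathrm{Id}-\eps\nabla^2c)^{-1}$. In terms of quadratic forms,
\[
D_i[\eta_i]=\max_{\xi_i}\Big(d_i[\xi_i]-\frac{|\xi_i-\eta_i|^2}\eps\Big),\qquad
\nabla^2V[\eta]=\max_\xi\Big(\nabla^2c[\xi]-\frac{|\xi-\eta|^2}\eps\Big).
\]
Consequently $\nabla^2V\ge\bigoplus D_i$, with equality exactly on $(\mathrm{Id}-\eps\nabla^2c)T$. This plane projects isomorphically onto every factor, and it contains the tangent to $\hat\Gamma$.

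It remains to extend $\hat v$ with gradient $\nabla_iV(Y)$ and Hessian $D_i$ at $y_i$. By a partition of unity, it suffices to do so locally. There are three cases.
\begin{itemize}
\item All nearby points of $\hat G$ come from electrons resting at a site $b$. We use $v(b)-|y-b|^2/(2\eps)$, whose Hessian is $-\mathrm{Id}/\eps=D_i$.
\item The point comes from a junction of the bridge with a circle. The other electrons are at rest. We use the local minimum, over their positions, of $V$ minus their quadratic potentials. Its Hessian is a Schur complement, and equals $D_i$ by the description of the kernel.
\item Otherwise, the point belongs to a single configuration up to permutations. At the ends of the resting periods this is the last assertion of Lemma \ref{lem-graph}. So $\hat G$ is locally a smooth embedded curve. Along it, $d\hat v=\nabla_iV\cdot dy_i$ and $d(\nabla_iV)=D_i\,dy_i$. The second-order Taylor polynomial in the normal variables is then an extension with the required derivatives.\qedhere
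\end{itemize}
\end{proof}

\subsection{Thickening}

\begin{proof}[Proof of Theorem \ref{thm-ex}]
Call $Y\in\hat\Gamma$ \emph{good} if, near $Y$, the function $\hat W$ is non-negative and its zero set is a three-dimensional manifold. This manifold is tangent to the kernel in Lemma \ref{lem-jets}, so it is locally a graph over each coordinate.

Let $S$ be the relatively open set of points of $\hat G$ that do not come from a site. Each point of $S$ belongs to a unique configuration of $\hat\Gamma$ up to permutations, and each configuration has a coordinate in $S$. When this coordinate is fixed, the Hessian of $\hat W$ in the others is positive definite. Minimizing locally over them defines a smooth function $r(y)$ near $S$. By Lemma \ref{lem-jets}, $r$ vanishes on $S$ together with its first two derivatives. It vanishes identically near a coordinate of a good configuration.

Replace $\hat v$ by $\hat v+\chi r$, where $\chi$ is a cut-off at a point of $S$. Take its support so small that no configuration of $\hat\Gamma$ has two coordinates in it. This preserves the values and the first two derivatives of $\hat v$ on $\hat G$. Good configurations remain good, and those with a coordinate in the interior of $\{\chi=1\}$ become good. By compactness, finitely many such steps make all of $\hat\Gamma$ good. At each step $r$ is recomputed, and only the germ of $\hat v$ along $\hat G$ is used.

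Since $\hat W>0$ on $\hat G^N\setminus\hat\Gamma$, condition (R1) holds for every sufficiently small neighbourhood $O$ of $\hat G$, and $M$ is arbitrarily close to $\hat\Gamma$.

To check (R2), choose a compact $S_0\subset S$ containing a coordinate of every configuration of $\hat\Gamma$. The projections are local diffeomorphisms. By compactness, if $O$ is small, every point of a fixed neighbourhood $O''$ of $S_0$ lies in at most one configuration of $M$ up to permutations. Shrinking $O$ again, every configuration of $M$ has a coordinate in $O''$. Take for $O'$ the intersection of $O''$ with the projection of $M$.

Finally, choose a non-negative symmetric function in $C_c^\infty(M)$ that is positive on $\hat\Gamma$. Subtract a small positive regular value, and rescale, to obtain $a$ as in (R3). The marginal $\rho$ of $a_+^8\,\mathrm{vol}_M$ belongs to $\mathcal R$, has compact support and is regular. Since $\hat\Gamma\subset Z$, a component of $Z$ is invariant under $\Sym_3$.
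\end{proof}

This completes the proof of Theorem \ref{thm-counter}.

\end{document}
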